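\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Weyl's lemma for the quadratic Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, a subharmonic $W^{1,2}$ function solving
$$\sigma_2(D^2u)=1$$
in the sense of distributions is a viscosity solution, and hence analytic. Without the sign condition, we prove that distributional solutions are analytic if they are in $W^{2,2}$, or if they are $C^1$ with Laplacian bounded on one side. The $W^{2,2}$ result extends a planar theorem of \v{S}ver\'ak to all dimensions. We also find the optimal lower bound on the Laplacian that forces regularity by itself.
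\end{abstract}

\maketitle

\section{Introduction}
The quadratic Hessian equation
\begin{equation}\label{Sigma2}
\sigma_2(D^2u)=\tfrac12\left[(\Delta u)^2-|D^2u|^2\right]=1
\end{equation}
on a domain $\Omega\subset\mathbb{R}^n$, $n\geq2$, has two branches, distinguished by the sign of $\Delta u$. Its regularity theory concerns $2$-convex functions, whose Hessians lie on the positive branch in the viscosity sense (see Section \ref{Prelims}). Smoothness of viscosity solutions was proved by Heinz \cite{H} for $n=2$, by Warren and Yuan \cite{WY} for $n=3$, and by Shankar and Yuan \cite{SY} for $n=4$. In general dimension, Mooney \cite{Mo} obtained a form of strict $2$-convexity, and bounded the Hessian of a smooth solution by its $W^{2,p}$ norm for $p>2$. Li and Wu \cite{LW} recently proved smoothness in all dimensions.

The equation also has a meaning that does not involve $2$-convexity. For $u\in W^{1,2}_{\loc}(\Omega)$, define a distribution $S[u]$ by
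\begin{equation}\label{Weak}
\langle S[u],\zeta\rangle:=-\frac12\int\left(|\nabla u|^2\Delta\zeta-\zeta_{ij}u_iu_j\right),\qquad \zeta\in C_0^\infty(\Omega).
\end{equation}
For smooth functions $S[u]=\sigma_2(D^2u)$. We call $u$ a \emph{very weak solution} to (\ref{Sigma2}) if $S[u]=1$. Such solutions can be very irregular. Convex integration produces an abundance of them in $C^{1,\alpha}$, as shown by Lewicka and Pakzad \cite{LP} in the plane and by Li and Qiu \cite{LQ} in higher dimensions. In the plane any $\alpha<1/3$ is possible \cite{CHI}.

In this paper we ask which very weak solutions are classical. For $n=2$, this is so for solutions in $W^{2,2}$, by a theorem of \v{S}ver\'ak \cite{S} (see also \cite{LMP}), and for solutions in $C^{1,\alpha}$ with $\alpha>2/3$ \cite{LP}. Both proofs use the degree of the gradient map, whose Jacobian is $\sigma_2(D^2u)$ only when $n=2$.

Our first result says that the sign of the Laplacian, understood in the sense of distributions, is all that is missing.

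\begin{thm}\label{Main1}
A function $u\in W^{1,2}_{\loc}(\Omega)$ agrees almost everywhere with a $2$-convex function if and only if
$$\Delta u\geq0\quad\text{and}\quad S[u]\geq0$$
in the sense of distributions.
\end{thm}

\noindent The necessity of these conditions is due to Trudinger and Wang \cite{TW2}. Sufficiency does not follow by direct mollification, because $S$ is neither linear nor concave on subharmonic functions.

Our second result shows that the branch often need not be prescribed.

\begin{thm}\label{Main2}
Let $\Omega$ be connected and let $\delta>0$.
\begin{enumerate}
\item[(i)] If $u\in W^{2,2}_{\loc}(\Omega)$ and $\sigma_2(D^2u)\geq\delta$ almost everywhere, then $u$ or $-u$ is $2$-convex.
\item[(ii)] Let $u\in W^{1,2}_{\loc}(\Omega)$ satisfy $\delta\leq S[u]\leq\delta^{-1}$ and $\Delta u\geq-K$ for a constant $K\geq 0$. Then $\nabla u\in BV_{\loc}(\Omega)$. If $D^2u$ has no jump part, then $u$ or $-u$ is $2$-convex.
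\end{enumerate}
\end{thm}

Together with the theorem of Li and Wu, these give the following analogue of Weyl's lemma. Put $c_n:=\sqrt{2n/(n-1)}$.

\begin{cor}\label{Reg}
A very weak solution to (\ref{Sigma2}) is real analytic under any one of the following conditions:
\begin{enumerate}
\item[(a)] $\Delta u\geq-c$ for a constant $c<c_n$;
\item[(b)] $\Delta u\in L^2_{\loc}$;
\item[(c)] $u\in C^1$, and $\Delta u$ is locally bounded from below or from above.
\end{enumerate}
More generally, if $\Delta u$ is locally bounded from below, then the singular set of $u$ is the support of the jump part of $D^2u$.
\end{cor}

\noindent The constant in (a) is optimal: there are Lipschitz very weak solutions with $\Delta u\geq-c_n$ whose singular sets have nearly full measure (see Section \ref{Discussion}). The same examples show that $C^1$ cannot be replaced by Lipschitz in (c). By (c), the Laplacian of a $C^1$ solution obtained by convex integration is unbounded on both sides near each of its singular points.

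\begin{rem}
For the determinant, Guerra and Tione \cite{GT} proved that the index of $D^2u$ is constant when $u\in C^{1,1}$ and $\det D^2u\geq\delta$. The quasiconvex functions of Faraco and Zhong \cite{FZ} express a related incompatibility between the branches of (\ref{Sigma2}), for functions with quadratic boundary data.
\end{rem}

The main step in the proof of Theorem \ref{Main1} is to show that, when $\Delta u$ and $S[u]$ are measures, the density of $S[u]$ is $\sigma_2$ of the pointwise Hessian. This is analogous to M\"uller's theorem ``$\mathrm{Det}=\det$'' \cite{Mu}. The difficulty is that a bound on the mass of $\Delta u$ controls $\nabla u$ only in $L^p$ for $p<n/(n-1)$, whereas (\ref{Weak}) is quadratic. We recover the missing compactness from the equation. The integrand in (\ref{Weak}) is $|\nabla u|^2$ times the trace of $D^2\zeta$ on the hyperplane tangent to the level set of $u$. Radial test functions, like those in the monotonicity formula for minimal hypersurfaces, therefore prevent the Dirichlet energy from concentrating on sets of codimension two.

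To prove Theorem \ref{Main2} we compare $u$ with the function of least Dirichlet energy lying within distance $\kappa$ of it. This function is harmonic off the contact set, so $\sigma_2\leq0$ there. The divergence structure of $\sigma_2$ then shows that the non-contact set has measure $O(\kappa)$, which is too small to separate the two branches.

Section \ref{Prelims} collects the known results that we use. Theorem \ref{Main1} is proved in Section \ref{FirstProof}, and Theorem \ref{Main2} and Corollary \ref{Reg} in Section \ref{SecondProof}. Section \ref{Discussion} contains the examples and an open question.

\section{Preliminaries}\label{Prelims}
Measures are signed Radon measures, and $|M|$ is the Hilbert--Schmidt norm of a matrix $M$. A subscript $r$ on a function or measure denotes convolution with a standard radial mollifier at scale $r$.

\subsection{Structure}
The closed G\r{a}rding cone is
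$$\overline{\Gamma}_2=\{M:\tr M\geq0,\ \sigma_2(M)\geq0\}=\{M:\tr M\geq|M|\}.$$
It is convex and contains the nonnegative matrices. We have
\begin{equation}\label{Newton}
\sigma_2(M)\leq c_n^{-2}(\tr M)^2
\end{equation}
and
\begin{equation}\label{Shift}
\sigma_2(M+KI)=\sigma_2(M)+(n-1)K\tr M+\tfrac12n(n-1)K^2.
\end{equation}
Let $F_{ij}(M):=(\tr M)\delta_{ij}-M_{ij}$, so that the integrand in (\ref{Weak}) is $F_{ij}(D^2\zeta)u_iu_j$. Since $\partial_iF_{ij}(D^2\zeta)=0$, adding an affine function to $u$ does not change $S[u]$, and $S[u]=\sigma_2(D^2u)$ for $u\in W^{2,2}_{\loc}$. Moreover $S[-u]=S[u]$, and $S$ is continuous under strong convergence in $W^{1,2}_{\loc}$.

\subsection{$2$-Convex Functions}\label{TWSec}
An upper semicontinuous function $u:\Omega\to[-\infty,\infty)$, not identically $-\infty$, is \emph{$2$-convex} if $D^2\varphi(x)\in\overline\Gamma_2$ whenever a $C^2$ function $\varphi$ touches $u$ from above at $x$. We identify functions that agree almost everywhere.

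By \cite{TW2}, a $2$-convex function $u$ is in $W^{1,2}_{\loc}$, its mollifications are $2$-convex, and $\sigma_2(D^2u_r)$ converges weakly to the Hessian measure of $u$. Thus the Hessian measure is $S[u]$. The comparison principle of \cite{TW1} says that if $u,v\in C(\overline B)$ are $2$-convex in a ball $B$, with $S[u]\geq S[v]$ in $B$ and $u\leq v$ on $\partial B$, then $u\leq v$ in $B$.

\subsection{Interior Regularity}
Li and Wu proved the following; see Theorem 1.1 and Remark 1.1 in \cite{LW}. We use it only for Corollary \ref{Reg}.

\begin{thm}\label{LiWu}
In every dimension, continuous viscosity solutions to (\ref{Sigma2}) on the positive branch are smooth.
\end{thm}

\subsection{Functions Whose Laplacian Is a Measure}
Suppose that $\Delta u$ is a measure. By Calder\'on--Zygmund theory (see e.g. \cite{ABC}), for almost every $x$ there is a polynomial $P_x$ of degree at most two with
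\begin{equation}\label{Taylor}
\int_{B_s(x)}|u-P_x|=o(s^{n+2})\quad\text{as }s\to0.
\end{equation}
We write $\nabla^2u(x):=D^2P_x$, and reserve $D^2u$ for the distributional Hessian. The \emph{density} of a measure means the density of its absolutely continuous part. Rescaling (\ref{Taylor}) shows that $\Delta u$ has density $\tr\nabla^2u$, and that $D^2u$ has density $\nabla^2u$ if it is a measure.

We also use a standard truncation estimate (cf. \cite{BM}). If $w\in W^{1,2}_{\loc}$, $\Delta w$ is a measure, $M>0$, and $0\leq\zeta\in C_0^\infty$, then
\begin{equation}\label{Trunc}
\int_{\{|w|\leq M\}}\zeta|\nabla w|^2\leq M\left(\int\zeta\,d|\Delta w|+\int|w||\Delta\zeta|\right).
\end{equation}
For smooth $w$, multiply $\Delta w$ by $\zeta\max\{-M,\min\{w,M\}\}$ and integrate by parts. The general case follows by mollification and Fatou's lemma, since $\nabla w=0$ almost everywhere on $\{|w|=M\}$.

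\subsection{Functions of Bounded Variation}\label{BVSec}
Let $X$ be a vector field in $BV_{\loc}$. Then $|DX|$ vanishes on $\mathcal H^{n-1}$-null sets. If $DX$ has no jump part, then $|DX|$ also vanishes on the set where $X$ has no Lebesgue value, and on the set where its Lebesgue value is $0$. See Lemma 3.76, Theorem 3.78 and Proposition 3.92 in \cite{AFP}.

The boxing inequality (see \cite{FZi}) bounds Hausdorff content: for a continuous, compactly supported $\psi\in W^{1,1}(\mathbb R^n)$,
\begin{equation}\label{Boxing}
\mathcal H^{n-1}_\infty(\{\psi\geq1\})\leq C(n)\int|\nabla\psi|.
\end{equation}

\subsection{The Double Obstacle Problem}\label{ObsSec}
Let $B$ be a ball, $u\in W^{2,2}(B)$, and $\kappa>0$. Let $w$ minimize $\int_B|\nabla(u-w)|^2$ among the functions in $W^{1,2}_0(B)$ with $|w|\leq\kappa$. Set
$$v:=u-w,\qquad G:=\{|w|<\kappa\}.$$
Then $w\in W^{2,2}(B)$, and almost everywhere
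\begin{equation}\label{Signs}
\Delta v=0\text{ on }G,\quad \Delta v\geq0\text{ on }\{w=-\kappa\},\quad \Delta v\leq0\text{ on }\{w=\kappa\}.
\end{equation}
Since $w=\pm\kappa$ off $G$, we also have $D^2v=D^2u$ almost everywhere on $B\setminus G$. If $u$ is smooth on $\overline B$, then $w\in C(\overline B)$. By comparison, the map $u\mapsto v$ does not increase $L^\infty$ distances. See e.g. \cite[Chapter 4]{T} for this theory.

\section{Proof of Theorem \ref{Main1}}\label{FirstProof}
We write $E(A):=\int_A|\nabla u|^2$. The first lemma says that this energy decays faster than at the codimension-two rate, unless it is controlled by $S[u]$.

\begin{lem}\label{Decay}
There exist $\theta(n)\in(0,1/2)$ and $C(n)$ with the following property. If $u\in W^{1,2}(B_s)$ and $S[u]$ is a measure, then
\begin{equation}\label{Alt}
E(B_{\theta s})\leq\theta^{n-3/2}E(B_s)\qquad\text{or}\qquad E(B_s)\leq Cs^2|S[u]|(B_s).
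\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $s=1$. Let $t=|x|$ and $b(t)=(\theta^2+t^2)^{(1-n)/2}$. Fix a smooth cutoff $\chi$ that equals $1$ on $[0,1/2]$ and vanishes on $[3/4,\infty)$. Let $\zeta\in C_0^\infty(B_1)$ be the radial function with $\zeta'=tb\chi$.

In $B_{1/2}$ the eigenvalues of $D^2\zeta$ are $b$, with multiplicity $n-1$, and $b+tb'\leq b$. The least eigenvalue of $F(D^2\zeta)$ there is thus
$$(n-1)b+tb'=(n-1)\theta^2(\theta^2+t^2)^{-(n+1)/2}.$$
This is positive, and is at least $c(n)\theta^{1-n}$ in $B_\theta$. Outside $B_{1/2}$ we have $|D^2\zeta|\leq C(n)$. Hence (\ref{Weak}) gives
$$E(B_\theta)\leq C_0(n)\theta^{n-1}E(B_1)+C(n,\theta)|S[u]|(B_1).$$
Choose $\theta$ so that $C_0\theta^{1/2}\leq1/2$. If the first inequality in (\ref{Alt}) fails, the second follows.
\end{proof}

Let $A_tu(x)$ denote the average of $u$ over $B_t(x)$. The next lemma gives a modulus of continuity outside a set that carries little energy.

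\begin{lem}\label{Split}
Let $u\in W^{1,2}(B_b)$, let $S[u]$ be a measure, and let $a>0$ and $0<s<b-a$. There is a measurable set $Z\subset B_a$ such that
\begin{equation}\label{BadSet}
E(B_a\setminus Z)\leq C(n)s^2|S[u]|(B_b)
\end{equation}
and, almost everywhere on $Z$,
\begin{equation}\label{GoodSet}
|u-A_{\theta^js}u|\leq C(n)\theta^{j/4}s^{1-n/2}E(B_b)^{1/2}\quad\text{for all }j\geq0.
\end{equation}
\end{lem}

\begin{proof}
Call $x\in B_a$ bad if the second inequality in (\ref{Alt}) holds in $B_{\theta^is}(x)$ for some $i\geq0$. By the Besicovitch covering theorem, the bad points are covered by countably many such balls with bounded overlap. Let $Z$ be the part of $B_a$ outside these balls. Summing over the balls gives (\ref{BadSet}).

If $x\in Z$, the first inequality in (\ref{Alt}) holds at every radius $\theta^is$. Hence $E(B_{\theta^is}(x))\leq\theta^{i(n-3/2)}E(B_b)$. By the Poincar\'e inequality,
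$$|A_{\theta^{i+1}s}u(x)-A_{\theta^is}u(x)|\leq C\theta^{i/4}s^{1-n/2}E(B_b)^{1/2}.$$
Summing over $i\geq j$ gives (\ref{GoodSet}) at the Lebesgue points of $u$.
\end{proof}

\begin{prop}\label{Compact}
Let $u_k\in W^{1,2}(B_1)$ be a sequence with
$$\|u_k\|_{L^1(B_1)}+|\Delta u_k|(B_1)+|S[u_k]|(B_1)\leq\Lambda.$$
Then a subsequence converges strongly in $W^{1,2}(B_{1/4})$.
\end{prop}

\begin{proof}
Constants in this proof depend on $n$ and $\Lambda$. Write $E_k$ for the energy of $u_k$.

We first bound the energy. For $1/2\leq a<b\leq1$, apply Lemma \ref{Split} with $s=(b-a)/2$. Taking $j=0$ in (\ref{GoodSet}), we see that almost everywhere on $Z$,
$$|u_k|\leq M:=Cs^{-n}\left(1+E_k(B_b)^{1/2}\right).$$
We estimate the energy off $Z$ by (\ref{BadSet}). We estimate the energy on $Z$ by (\ref{Trunc}), with a cutoff between $B_a$ and $B_b$. This gives
$$E_k(B_a)\leq C+Cs^{-2}M\leq\tfrac12E_k(B_b)+C(b-a)^{-2n-4}.$$
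Since $E_k(B_1)<\infty$, the usual iteration over radii yields $E_k(B_{1/2})\leq C$. After passing to a subsequence, $u_k\to u$ weakly in $W^{1,2}(B_{1/2})$ and strongly in $L^2(B_{1/2})$.

Now fix $s<1/16$ and $\epsilon>0$. Let $Z_k$ be the set given by Lemma \ref{Split} for $u_k$, with $a=1/4$ and $b=1/2$. Let $t=\theta^js$, with $j$ so large that $|u_k-A_tu_k|\leq\epsilon$ almost everywhere on $Z_k$, for all $k$. Since $A_tu_k\to A_tu$ uniformly in $B_{3/8}$, for large $k$ we have
$$|u_k-A_tu|\leq2\epsilon\quad\text{almost everywhere on }Z_k.$$
The function $u_k-A_tu$ and its Laplacian have mass at most $C$ in $B_{3/8}$. By (\ref{Trunc}),
$$\int_{Z_k}|\nabla u_k-\nabla A_tu|^2\leq C\epsilon.$$
Combining this with (\ref{BadSet}), we obtain
$$\limsup_{k\to\infty}\|\nabla u_k\|_{L^2(B_{1/4})}\leq\|\nabla A_tu\|_{L^2(B_{1/4})}+C\sqrt\epsilon+Cs.$$
Let $j\to\infty$, and then $\epsilon,s\to0$. The right side tends to $\|\nabla u\|_{L^2(B_{1/4})}$, so the weak convergence is strong in $B_{1/4}$.
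\end{proof}

\begin{prop}\label{Pointwise}
If $u\in W^{1,2}_{\loc}$ and both $\Delta u$ and $S[u]$ are measures, then the density of $S[u]$ is $\sigma_2(\nabla^2u)$.
\end{prop}

\begin{proof}
Let $f$ be the density of $S[u]$. At almost every $x$, (\ref{Taylor}) holds, and
$$|\Delta u|(B_s(x))=O(s^n),\qquad |S[u]-f(x)|(B_s(x))=o(s^n).$$
Fix such a point, let $\ell$ be the tangent affine function of $P_x$ at $x$, and put
$$U^s(y):=s^{-2}(u-\ell)(x+sy).$$
As $s\to0$, we have $U^s\to Q(y):=\frac12y\cdot\nabla^2u(x)y$ in $L^1(B_1)$. The measures $\Delta U^s$ have bounded mass in $B_1$, and $S[U^s]$ converges in total variation to the constant $f(x)$. By Proposition \ref{Compact}, $U^s\to Q$ strongly in $W^{1,2}(B_{1/4})$. Therefore $f(x)=S[Q]=\sigma_2(\nabla^2u(x))$.
\end{proof}

It remains to pass from almost every point to every point. For this we adapt Jensen's lemma \cite{J} from semiconvex to subharmonic functions.

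\begin{lem}\label{Jensen}
If $\Delta u\geq0$ and $\nabla^2u\in\overline\Gamma_2$ almost everywhere, then $u$ is $2$-convex.
\end{lem}

\begin{proof}
We use the upper semicontinuous subharmonic representative, so that $u_r\to u$ at every point. Suppose that $\varphi$ touches $u$ from above at $0$, with $D^2\varphi(0)\notin\overline\Gamma_2$. After adding a small multiple of $|x|^2$ to $\varphi$, there is a ball $B$ centered at $0$ such that $D^2\varphi\notin\overline\Gamma_2$ on $\overline B$, and $U:=u-\varphi$ satisfies $U(0)>\max_{\partial B}U$.

There is $\eta>0$ such that, for $|p|\leq\eta$ and all small $r$, the maximum of $U_r(y)-p\cdot y$ over $\overline B$ is attained only in the interior. Let $T^r$ be the set of all these maximum points. On $T^r$ we have $D^2U_r\leq0$ and $\Delta U_r\geq-C$, so $|D^2U_r|\leq C$. By the area formula,
$$|B_\eta|\leq\int_{T^r}|\det D^2U_r|\leq C|T^r|.$$
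Take a sequence $r_k\to0$. The points that belong to infinitely many $T^{r_k}$ form a set of positive measure. Choose such a point $x\in B$ at which (\ref{Taylor}) holds and $\nabla^2u(x)\in\overline\Gamma_2$. Passing to the limit gives a vector $p$ with
$$U(y)\leq U(x)+p\cdot(y-x)\quad\text{for }y\in B.$$
We have $u(x)=P_x(x)$, since $u(x)$ is the limit of the averages of $u$. Thus (\ref{Taylor}) implies $\nabla^2u(x)\leq D^2\varphi(x)$. Then $D^2\varphi(x)\in\overline\Gamma_2$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main1}}]
Necessity was recalled in Section \ref{TWSec}. Conversely, suppose that $\Delta u$ and $S[u]$ are nonnegative. Then they are measures with nonnegative densities. By Proposition \ref{Pointwise}, $\tr\nabla^2u\geq0$ and $\sigma_2(\nabla^2u)\geq0$ almost everywhere. Lemma \ref{Jensen} completes the proof.
\end{proof}

\begin{rem}\label{Holder}
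If $S[u]$ is locally bounded, Lemma \ref{Decay} gives
$$E(B_{\theta s})\leq\theta^{n-3/2}E(B_s)+Cs^{n+2}.$$
Hence $E(B_s)\leq Cs^{n-3/2}$, locally uniformly in the center. By Morrey's lemma, $u$ is locally H\"older continuous. No condition on $\Delta u$ is needed for this.
\end{rem}

\section{Proof of Theorem \ref{Main2}}\label{SecondProof}
Both parts rest on the following estimate.

\begin{lem}\label{Gap}
Let $u,v,w,G$ be as in Section \ref{ObsSec}, and let $0\leq\zeta\in C_0^\infty(B)$. Then
\begin{equation}\label{GapEnergy}
\int_B|\nabla w|^2\leq\kappa\int_G|\Delta u|
\end{equation}
and
\begin{equation}\label{GapMass}
\int_G\zeta\left(\sigma_2(D^2u)+\tfrac12|D^2v|^2\right)\leq C(n,\zeta)\,\kappa\int_B|D^2u|.
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta w=1_G\Delta u$. Multiplying by $w$ and integrating gives (\ref{GapEnergy}).

Off $G$ we have $D^2v=D^2u$. On $G$ we have $\Delta v=0$, so $\sigma_2(D^2v)=-\frac12|D^2v|^2$. The left side of (\ref{GapMass}) is therefore $\langle S[u]-S[u-w],\zeta\rangle$. By (\ref{Weak}) and one integration by parts, it equals
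$$\int_Bw\,F_{ij}(D^2\zeta)u_{ij}+\frac12\int_BF_{ij}(D^2\zeta)w_iw_j.$$
Now use $|w|\leq\kappa$ and (\ref{GapEnergy}).
\end{proof}

Below, $B''\subset\subset B'\subset\subset B\subset\subset\Omega$ are arbitrary concentric balls, and constants do not depend on $\kappa$.

\begin{proof}[{\bf Proof of Theorem \ref{Main2} (i)}]
By (\ref{GapMass}) we have $|G\cap B'|\leq C\kappa$. Since $B'$ is arbitrary, $|G|\to0$ as $\kappa\to0$. Then (\ref{GapEnergy}) gives $\int_B|\nabla w|^2=o(\kappa)$. As $\nabla w=0$ almost everywhere off $G$,
$$\int_{B'}|\nabla w|\leq|G\cap B'|^{1/2}\|\nabla w\|_{L^2(B)}=o(\kappa).$$
By the Poincar\'e inequality, $w/\kappa$ converges in $L^1(B')$ to a constant along a sequence $\kappa\to0$. The constant is $1$ or $-1$, because $|G|\to0$.

Hence one of the two sets $\{w=\pm\kappa\}$ fills $B'$ up to a set whose measure tends to zero. On that set $\Delta u=\Delta v$ has the sign given by (\ref{Signs}). It follows that $\Delta u\geq0$ almost everywhere in $B'$, or $\Delta u\leq0$ almost everywhere in $B'$. Since $\Delta u\neq0$ almost everywhere and $\Omega$ is connected, the sign is the same throughout $\Omega$. Theorem \ref{Main1} now applies to $u$ or $-u$.
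\end{proof}

In part (ii) we apply Lemma \ref{Gap} to mollifications. The functions $\sigma_2(D^2u_r)$ could have large negative parts near the singular part of $D^2u$. The absence of jumps will show that these do not contribute in the limit.

\begin{proof}[{\bf Proof of Theorem \ref{Main2} (ii)}]
Write $S[u]=f$ and $\Delta u=g+\mu$, where $g=\tr\nabla^2u\geq-K$ and $\mu\geq0$ is singular. By Remark \ref{Holder}, $u$ is continuous.

\smallskip
\emph{Step 1: $D^2u$ is a measure.} By Proposition \ref{Pointwise}, $\sigma_2(\nabla^2u)=f>0$, so $|\nabla^2u|<|g|$ almost everywhere. Where $g>0$ we have $\nabla^2u\in\overline\Gamma_2$, and where $g<0$ we have $\nabla^2u\geq-KI$. By Lemma \ref{Jensen}, the subharmonic function $u+K|x|^2/2$ is $2$-convex. Thus $D^2u_r+KI\in\overline\Gamma_2$, and in particular
$$|D^2u_r+KI|\leq\Delta u_r+nK.$$
This shows that $\nabla u\in BV_{\loc}$. With $L:=(n-1)K$, identity (\ref{Shift}) also gives
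\begin{equation}\label{Lower}
\sigma_2(D^2u_r)\geq-Lg_r-L\mu_r-C.
\end{equation}
Define $e^r$ by
\begin{equation}\label{Decomp}
\sigma_2(D^2u_r)=f+e^r-L\mu_r.
\end{equation}
Since $D^2u_r\to\nabla^2u$ and $\mu_r\to0$ almost everywhere, $e^r\to0$ almost everywhere. By (\ref{Lower}), $e^r\geq-Lg_r-C$, and the right side converges in $L^1_{\loc}$. Finally, $\sigma_2(D^2u_r)\to f$ in distributions. Consequently
\begin{equation}\label{ErrorTerm}
\min\{e^r,0\}\to0\ \text{ in }L^1_{\loc},\qquad e^r\to L\mu\ \text{ in distributions}.
\end{equation}

From now on assume that $D^2u$ has no jump part. Fix $\kappa>0$, and let $w^r,v^r,G^r$ be the objects of Section \ref{ObsSec} for $u_r$ in $B$. As $r\to0$, $w^r$ and $v^r$ converge uniformly to continuous functions $w$ and $v=u-w$. By (\ref{GapEnergy}), $w\in W^{1,2}(B)$. Put
$$G:=\{|w|<\kappa\},\qquad \Sigma:=B\setminus G.$$
Every compact subset of $G$ lies in $G^r$ for small $r$. By (\ref{Signs}), $v$ is subharmonic in $\{w<\kappa\}$ and superharmonic in $\{w>-\kappa\}$.

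\smallskip
\emph{Step 2: $D^2w$ does not charge $\Sigma$.} By (\ref{GapMass}) and (\ref{Lower}), the functions $1_{G^r}|D^2v^r|$ are bounded in $L^2_{\loc}(B)$. Off $G^r$ we have $D^2v^r=D^2u_r$. Passing to the limit, we find that $D^2v$ is a measure with
$$|D^2v|\leq|D^2u|+h\,dx\quad\text{for some }h\in L^2_{\loc}(B).$$
Hence $\nabla w\in BV_{\loc}(B)$, and $D^2w$ has no jump part.

Suppose that $\nabla w$ has a Lebesgue value $p$ at a point $x\in\Sigma$. The Poincar\'e inequality on dyadic balls and the continuity of $w$ give
$$\int_{B_s(x)}|w(y)-w(x)-p\cdot(y-x)|\,dy=o(s^{n+1}).$$
Since $w$ has an extremum at $x$, this forces $p=0$. By Section \ref{BVSec}, $|D^2w|(\Sigma)=0$. As $v$ is harmonic in $G$, we conclude that
\begin{equation}\label{Local}
\Delta w=1_G\,\Delta u,\qquad \Delta v=1_\Sigma\,\Delta u
\end{equation}
as measures.

\smallskip
\emph{Step 3: $G$ is small.} By (\ref{Local}),
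$$1_{G^r}g_r+1_{G^r}\mu_r=\Delta w^r\rightharpoonup\Delta w=1_Gg+1_G\mu.$$
Every weak limit of $1_{G^r}g_r$ is absolutely continuous. Every weak limit of $1_{G^r}\mu_r$ lies between $0$ and $\mu$, and so is singular. Comparing singular parts gives $1_{G^r}\mu_r\rightharpoonup1_G\mu$.

Let $0\leq\zeta\in C_0^\infty(B)$. Use (\ref{ErrorTerm}) with test functions that are compactly supported in $G$ and increase to $1_G\zeta$. This gives
$$\liminf_{r\to0}\int_{G^r}\zeta(f+e^r)\geq\int_G\zeta f+L\int_G\zeta\,d\mu.$$
When we integrate (\ref{Decomp}) against $1_{G^r}\zeta$, the contributions of $\mu$ therefore cancel in the limit. With (\ref{GapMass}) we obtain
\begin{equation}\label{SmallGap}
\delta\int_G\zeta\leq\liminf_{r\to0}\int_{G^r}\zeta\,\sigma_2(D^2u_r)\leq C\kappa.
\end{equation}

\emph{Step 4: conclusion.} Since $|\Delta u|\leq\Delta u+2K$, (\ref{Local}) and (\ref{SmallGap}) give
\begin{equation}\label{SmallMass}
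\int\zeta\,d|\Delta w|=\int_G\zeta\,d|\Delta u|\leq\int w\Delta\zeta+2K\int_G\zeta\leq C\kappa.
\end{equation}
Take $\zeta=1$ on $B'$. Then (\ref{Trunc}) with $M=\kappa$ gives $\int_{B'}|\nabla w|^2\leq C\kappa^2$. By (\ref{SmallGap}),
$$\int_{B'}|\nabla w|\leq C\kappa^{3/2}.$$
As in part (i), along a sequence $\kappa\to0$ the functions $w/\kappa$ converge in $W^{1,1}(B')$ to a constant $\tau\in\{1,-1\}$.

Let $N_\kappa:=\{w=-\tau\kappa\}\cap B''$. Apply (\ref{Boxing}) to $1-\tau w/\kappa$ multiplied by a cutoff between $B''$ and $B'$. This gives $\mathcal H^{n-1}_\infty(N_\kappa)\to0$. Pass to a subsequence along which these contents are summable. Then $\limsup N_\kappa$ is $\mathcal H^{n-1}$-null, so $|D^2u|(N_\kappa)\to0$ by Section \ref{BVSec}. Together with (\ref{SmallMass}), this shows that
$$|\Delta u|\big(B''\setminus\{w=\tau\kappa\}\big)\to0.$$
On $\{w=\tau\kappa\}$ we have $\tau\Delta u=\tau\Delta v\leq0$, by (\ref{Local}). Hence $\tau\Delta u\leq0$ in $B''$.

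Since $g\neq0$ almost everywhere and $\Omega$ is connected, the sign $\tau$ is the same for all balls. Theorem \ref{Main1} applies to $-\tau u$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Reg}}]
The statement is local, and $u$ is continuous by Remark \ref{Holder}.

In case (a), $\Delta u$ is a measure with nonnegative singular part and density $g\geq-c$. Proposition \ref{Pointwise} and (\ref{Newton}) give $|g|\geq c_n$ almost everywhere. Thus $g>0$ and $\Delta u\geq0$, so $u$ is $2$-convex by Theorem \ref{Main1}. In case (b), $u\in W^{2,2}_{\loc}$ and Theorem \ref{Main2} (i) applies. In case (c), Theorem \ref{Main2} (ii) applies to $u$ or $-u$. It also applies away from the support of the jump part whenever $\Delta u$ is locally bounded from below, and $u$ is not $C^1$ near any point of that support.

We may therefore assume that $u$ is $2$-convex. On a small ball, approximate the boundary values of $u$ uniformly by smooth functions. The corresponding Dirichlet problems for (\ref{Sigma2}) have smooth $2$-convex solutions \cite{CNS}. These converge uniformly to $u$ by the comparison principle of Section \ref{TWSec}. Hence $u$ is a viscosity solution, and it is smooth by Theorem \ref{LiWu}. A smooth solution to an analytic elliptic equation is analytic.
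\end{proof}

\section{Discussion}\label{Discussion}
The definition (\ref{Weak}) involves $u$ only through $\nabla u\otimes\nabla u$, so $S[|u|]=S[u]$. One can thus pass from one branch to the other by reflecting a cap of the graph. This shows that Corollary \ref{Reg} (a) is optimal.

Indeed, $P:=\frac{c_n}{2n}|x|^2$ solves (\ref{Sigma2}). Given disjoint balls $B_{s_i}(z_i)\subset B_1$, let
$$w_i:=\frac{c_n}{n}\left(s_i^2-|x-z_i|^2\right)_+,\qquad u:=P+\sum_iw_i.$$
Up to an affine function, $P+w_i$ is the absolute value of the solution $\frac{c_n}{2n}(|x-z_i|^2-s_i^2)$. Hence $S[P+w_i]=S[P]$. No two of the gradients $\nabla w_i$ are nonzero at the same point, so $S[u]=1$. The function $u$ is Lipschitz. The singular part of each $\Delta w_i$ is nonnegative, so the partial sums, and hence $u$, satisfy $\Delta u\geq-c_n$.

Now choose the balls so that their union is dense in $B_1$ and has small measure. In each ball $D^2u=-D^2P$, while $P$ touches $u$ from below at every point outside the balls. Thus $u$ is not $C^2$ near any such point, and its singular set has nearly full measure. Theorem \ref{Main2} (ii) says that jumps of the gradient, such as those along the spheres in this example, are the only source of singularities when $\Delta u$ is bounded from below.

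\begin{rem}
In Theorem \ref{Main2} (i), it is not enough that $\sigma_2(D^2u)>0$ almost everywhere. The function $u=x_1^3e^{x_2^2/2}$, known from the planar theory (see \cite{S}, \cite{LMP}), satisfies
$$\sigma_2(D^2u)=3x_1^4(2-x_2^2)e^{x_2^2}$$
and changes branch across $\{x_1=0\}$. It vanishes on that hyperplane. This is the kind of contact with a harmonic function on a minimal hypersurface that \cite[Theorem 1.1]{Mo} excludes for viscosity solutions to (\ref{Sigma2}).
\end{rem}

Our arguments all require $\Delta u$ to be a measure. They leave open whether, for $n\geq3$, there is an $\alpha<1$ such that every $C^{1,\alpha}$ very weak solution to (\ref{Sigma2}) is smooth. By Corollary \ref{Reg} (c), this would follow from a one-sided bound on the Laplacian of such a solution.

\end{document}
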